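\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Ker}{{\rm Ker}}
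\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\red}{{\rm red}}
\newcommand{\ov}{\overline}

\begin{document}
\title{On the injectivity of the cycle class map for 0-cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over an
algebraically closed field of characteristic $p \ge 0$, and let $D$ be an
effective Cartier divisor on $X$. We show that the cycle class map
$\CH_0(X,D) \to K_0(X,D)$ is injective if $p = 0$, if $p \ge d$, or if $D$ is
reduced. For all $d > p > 0$, we give a projective toric example where it is
not injective. We also show that the map of pro-abelian groups indexed by the
multiples of $D$ is injective in every dimension and characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}
The Chow group $\CH_0(X,D)$ of 0-cycles with modulus was introduced by Kerz and
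Saito \cite{KeS}. For a smooth variety $X$ and an effective Cartier divisor $D$,
it is meant to describe the part of the relative $K$-group $K_0(X,D)$ which is
generated by points. Krishna \cite[Theorem~1.2]{Kr1} made this precise for
surfaces by constructing an exact sequence
\begin{equation}\label{eqn:Surf}
\CH_0(X,D) \xrightarrow{cyc_{(X,D)}} K_0(X,D) \to \Pic(X,D) \to 0.
\end{equation}
Binda and Krishna \cite{BK} then defined $cyc_{(X,D)}$ in every dimension.
This paper concerns the following question.

\begin{ques}\label{ques:Inj}
Let $X$ be a smooth quasi-projective variety over an algebraically closed field.
Is $cyc_{(X,D)}$ injective for every effective Cartier divisor $D$?
\end{ques}

The answer is yes if $X$ is affine or a surface
\cite[Theorems~1.5 and~1.7]{BK}. Surfaces over other fields are treated in
\cite{BKS}, and cycles of all dimensions on affine varieties are treated up to
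bounded torsion in \cite{IK}. For the Levine--Weibel Chow group of a singular
variety of dimension $d$, Levine \cite{Le2} has shown that $(d-1)!$ kills the
kernel of the cycle class map.

For surfaces, Question~\ref{ques:Inj} is equivalent to Bloch's formula
$\CH_0(X,D) \simeq H^d_{nis}(X, \sK^M_{d,(X,D)})$. For $d \ge 3$, it also involves
the differentials of the Thomason--Trobaugh spectral sequence. In particular, it
is not settled by the theorem of Gupta and Krishna \cite[Theorem~1.1]{GK} that
Bloch's formula holds for smooth projective varieties over $\ov{\mathbb F}_p$.

\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p \ge 0$.
A {\sl modulus pair} $(X,D)$ consists of a smooth connected quasi-projective
$k$-scheme of dimension $d \ge 1$ and an effective Cartier divisor on it. The
divisor may be empty and its singularities are arbitrary.

\begin{thm}\label{thm:Main}
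Let $(X,D)$ be a modulus pair of dimension $d$. Assume one of the following.
\begin{enumerate}
\item $p = 0$.
\item $p \ge d$.
\item Every irreducible component of $D$ which is proper over $k$ has
multiplicity one.
\end{enumerate}
Then there is an exact sequence
\begin{equation}\label{eqn:Main}
0 \to \CH_0(X,D) \xrightarrow{cyc_{(X,D)}} K_0(X,D) \to
\varinjlim_{\Sigma} K_0(X \setminus \Sigma, D) \to 0,
\end{equation}
where $\Sigma$ runs through the finite sets of closed points of $X \setminus D$.
In the remaining cases, the kernel of $cyc_{(X,D)}$ is a $p$-primary group killed
by $((d-1)!)^2$.
\end{thm}

The content of the theorem is the exactness on the left. For $d = 2$, the last
term is $\Pic(X,D)$ by \eqref{eqn:Surf}. Condition (3) holds when $D$ is reduced,
and when $X$ is affine of dimension at least two. Both known cases of
Question~\ref{ques:Inj} are thus included.

\subsection{Failure in small characteristic}
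The bound in (2) is optimal, and Question~\ref{ques:Inj} has a negative answer in
general.

\begin{thm}\label{thm:Fail}
Assume that $d > p > 0$. Let $X \to \P^{d-1}_k$ be the projective completion of the
total space of $\sO(p)$. Let $X_\infty$ be the section at infinity, let $H$ be the
inverse image of a hyperplane, and set $D = pH + 2X_\infty$. Then the kernel of
$cyc_{(X,D)}$ surjects onto the additive group of $k$.
\end{thm}

\begin{cor}\label{cor:Iff}
The cycle class map is injective for all modulus pairs of dimension $d$ over $k$
if and only if $(d-1)!$ is invertible in $k$.
\end{cor}

\subsection{The limit over the modulus}
The question of Kerz and Saito studied in \cite{Kr1} concerns the limit over all
divisors with a given support. In this limit, injectivity holds with no
hypothesis.

\begin{thm}\label{thm:Pro}
For every modulus pair $(X,D)$, there is an integer $n \ge 1$ such that any
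0-cycle on $X \setminus D$ which dies in $K_0(X,nD)$ dies in $\CH_0(X,D)$. Hence
$\{\CH_0(X,nD)\}_n \to \{K_0(X,nD)\}_n$ is a monomorphism of pro-abelian groups,
and the map
\[
\varprojlim_n \CH_0(X,nD) \to \varprojlim_n K_0(X,nD)
\]
is injective.
\end{thm}

\begin{remk}
Unlike \eqref{eqn:Surf}, these results need a hypothesis on the field. On the real
affine 3-sphere, a real point is non-zero in $\CH_0$, while the reduced
$K_0$-group vanishes \cite{Sw}.
\end{remk}

\begin{remk}
We do not obtain an explicit value of $n$ in Theorem~\ref{thm:Pro}. Nor do we
compute the kernel for an individual pair which satisfies none of (1)--(3).
\end{remk}

\subsection{Outline of proofs}
The general plan is the one used by Levine \cite{Le1} for singular varieties:
Chern classes show that the kernel is torsion, and a theorem of Roitman type
detects torsion in an algebraic group.

In \S~\ref{sect:CCM}, we construct two kinds of homomorphisms on relative $K_0$.
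The first is a top Chern character, which rests on \cite{Le2} and \cite{BK}. The
second is a determinant of cohomology attached to a morphism into an algebraic
group.

Roitman's theorem is false for $\CH_0(X,D)$ if $X$ is not complete. In
\S~\ref{sect:Tor}, we enlarge this group by one generator for each connected
component of the boundary of $X$. We show that all torsion in the enlarged group,
including $p$-torsion, is detected by one algebraic group. The starting point is
Krishna's torsion theorem \cite{Kr2} for projective pairs with reduced divisor.

Theorems~\ref{thm:Main} and~\ref{thm:Pro} are deduced in \S~\ref{sect:Proofs}.
The proof of Theorem~\ref{thm:Fail}, at the end of that section, is a direct
computation which can be read on its own.

\section{Recollection of 0-cycles with modulus and algebraic groups}
\label{sect:Recoll}
Varieties are integral and quasi-projective over $k$. Points are closed unless we
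say otherwise. Algebraic groups are smooth, connected and commutative. We use the
non-connective $K$-theory of \cite{TT}, and write $K(Y,E)$ for the homotopy fiber
of $K(Y) \to K(E)$. The sheaf $\sK^M_{d,(Y,E)}$ is the kernel of the surjection
$\sK^M_{d,Y} \to \sK^M_{d,E}$. It is locally generated by the symbols with one entry
congruent to $1$ modulo $E$ \cite[Lemma~1.3.1]{KS}.

\subsection{Chow groups with modulus}
Let $E$ be an effective Cartier divisor on a variety $Y$. The group $\CH_0(Y,E)$
is the quotient of $\sZ_0(Y \setminus E)$ by the cycles $\nu_*{\rm div}(g)$. Here
$\nu: C \to Y$ is a finite map from a smooth connected curve with
$\nu(C) \not\subset E$, and $g \in k(C)^\times$ satisfies $g \equiv 1 \bmod \nu^*E$.
If $Y$ is smooth, $cyc_{(Y,E)}$ sends a point $y$ to the image of $[k(y)]$ under
$K_0^{\{y\}}(Y) \to K_0(Y,E)$. A superscript $0$ denotes the part of degree zero.

We shall use the following known results.

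\begin{thm}\label{thm:Known}
Let $(Y,E)$ be a modulus pair of dimension $d$.
\begin{enumerate}
\item {\rm (\cite[Theorem~2.5]{KS})} The classes of points define a surjection
\[
\rho: \sZ_0(Y \setminus E) \to H^d_{nis}(Y, \sK^M_{d,(Y,E)}).
\]
\item {\rm (\cite[Theorem~1.8]{BK})} If $d = 2$, they define an isomorphism
\[
\CH_0(Y,E) \simeq H^2_{zar}(Y, \sK^M_{2,(Y,E)}).
\]
\item {\rm (\cite[Theorem~1]{Le2}, \cite[Theorem~1.9]{BK})} Let
$S_Y = Y_+ \amalg_E Y_-$ be the double of $Y$ along $E$. If a 0-cycle $z$ on
$Y_+ \setminus E$ dies in $K_0(S_Y)$, then $(d-1)!\,z$ dies in $\CH_0(Y,E)$.
\item {\rm (\cite[Theorem~1.2, Corollary~1.4]{Kr2})} Let $Y$ be projective. There
is a morphism $a: Y \setminus E \to S$ to a semi-abelian variety which induces a
homomorphism $\CH_0(Y,E_\red)^0 \to S(k)$ that is injective on torsion. If $p=0$,
then $\CH_0(Y,E) \to \CH_0(Y,E_\red)$ is injective on torsion.
\end{enumerate}
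\end{thm}

In (3), Levine's theorem says that $(d-1)!\,z$ dies in the Levine--Weibel Chow group
of $S_Y$. The theorem of Binda and Krishna embeds $\CH_0(Y,E)$ in a quotient of that
group.

\begin{lem}\label{lem:Bounded}
In Theorem~\ref{thm:Known}(4), let $q = 1$ if $p = 0$. If $p > 0$, let $q$ be a power
of $p$ with $qE_\red \ge E$. Then $q$ kills the torsion in the kernel of
$a: \CH_0(Y,E)^0 \to S(k)$.
\end{lem}
\begin{proof}
This torsion dies in $\CH_0(Y,E_\red)$, which settles the case $p = 0$. If $p>0$,
note that $g \equiv 1 \bmod \nu^*E_\red$ implies $g^q \equiv 1 \bmod \nu^*E$.
\end{proof}

\subsection{Algebraic groups}
Let $C$ be a smooth projective connected curve and $\fm$ an effective divisor on
it. Then $\CH_0(C,\fm)^0$ is the group of points of the generalized Jacobian
$J(C,\fm)$. We record some standard facts; see \cite[Chapters~III and~V]{Se1} for
the first two.

\begin{enumerate}
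\item[(G1)] For $\fn \le \fm$, the surjection $J(C,\fm) \to J(C,\fn)$ has smooth
connected kernel. If $\fm$ is reduced, $J(C,\fm)$ is semi-abelian.
\item[(G2)] A rational map from $C$ to an algebraic group $G$ has a modulus $\fm$,
that is, it induces a homomorphism $J(C,\fm) \to G$. There is a smallest modulus,
and its support is the set where the map is not defined. It is reduced if $G$ is
semi-abelian.
\item[(G3)] The group $\CH_0(C,\fm)$ is generated by the points outside any given
finite set, and outside any given countable set if $k$ is uncountable. Indeed, a
general effective divisor in a class of large degree avoids any given point.
\item[(G4)] If $J$ is a closed subgroup of an algebraic group, then
$J(k) \otimes \Q/\Z = 0$, since $J(k)$ is an iterated extension of divisible groups
and torsion groups. Hence $J(k)$ is divisible modulo torsion, and a surjection of
algebraic groups is surjective on torsion points.
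\end{enumerate}

\section{The cycle class map}\label{sect:CCM}

\subsection{The top Chern character}

\begin{prop}\label{prop:RR}
Let $(Y,E)$ be a modulus pair of dimension $d$.
\begin{enumerate}
\item The kernel of $cyc_{(Y,E)}$ is killed by $((d-1)!)^2$.
\item There is a homomorphism $\ch_d: K_0(Y,E) \to \CH_0(Y,E)_\Q$ such that
$\ch_d(cyc_{(Y,E)}(z)) = z$. It commutes with restriction to open subsets, and it
lifts the usual map $\ch_d: K_0(Y) \to \CH_0(Y)_\Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $K$-theory does not satisfy excision for the double, we pass through the
group $H = H^d_{nis}(Y, \sK^M_{d,(Y,E)})$. The restriction map
$\sK^M_{d,(S_Y,Y_-)} \to \sK^M_{d,(Y_+,E)}$ is surjective, because the generating
symbols lift. Its kernel is supported on $E$, which has dimension $d-1$. So it
induces an isomorphism on $H^d_{nis}$. We obtain a map
\[
H \simeq H^d_{nis}(S_Y, \sK^M_{d,(S_Y,Y_-)}) \to H^d_{nis}(S_Y, \sK_{d,S_Y}) \to K_0(S_Y),
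\]
where the last arrow is the edge map of the descent spectral sequence \cite{TT}.
Up to a sign depending only on $d$, it sends $\rho(z)$ to the class of $z$, as one
sees by using supports. By Theorem~\ref{thm:Known}(1) and (3), there is therefore
a homomorphism
\[
\theta: H \to \CH_0(Y,E), \qquad \theta(\rho(z)) = (d-1)!\,z.
\]

We now use Gillet's construction of Chern classes \cite[\S~2]{Gi}, with the
universal classes in $H^i(BGL_n, \sK^M_i)$; the Gersten resolution for these sheaves
on smooth schemes is proved in \cite{Ke}. It gives maps
\[
c_d,\ s_d: \Omega^\infty K \to K(\sK^M_d, d)
\]
in the homotopy category of pointed simplicial Nisnevich sheaves on
quasi-projective $k$-schemes. Here $s_d$ is the $d$-th Newton polynomial in the Chern
classes, and it is additive by the Whitney formula. We evaluate on $Y$ and $E$ and
take homotopy fibers. This yields a pointed map $c_d: K_0(Y,E) \to H$ and a
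homomorphism $s_d: K_0(Y,E) \to H$.

By naturality, these maps are compatible with the classes with support in a finite
subset of $Y \setminus E$. The Riemann--Roch theorem without denominators
\cite[Theorem~3.1]{Gi} thus gives
\[
c_d(cyc(z)) = (-1)^{d-1}(d-1)!\,\rho(z), \qquad s_d(cyc(z)) = d!\,\rho(z).
\]
Applying $\theta$ to the first equality proves (1). For (2), set
$\ch_d = \theta \circ s_d/(d!\,(d-1)!)$. The stated compatibilities hold for $s_d$ by
naturality, and for $\theta/(d-1)!$ because $\rho$ is surjective.
\end{proof}

\subsection{A determinant of cohomology}
The next construction extends the classical use of the Poincar{\'e} bundle to
recover the Albanese map from $K_0$. Its first step is a form of the duality of
generalized 1-motives due to Deligne and Laumon. We write $\chi$ for the Euler
characteristic.

\begin{prop}\label{prop:Det}
Let $E$ be an effective Cartier divisor on a projective variety $Y$. Let $G$ be an
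algebraic group, written as an extension of an abelian variety $B$ by an affine
algebraic group $L$. Let $a: Y \setminus E \to G$ be a morphism whose composite with
$G \to B$ extends to $Y$. Then there are an integer $n \ge 1$, an abelian group
$\Pi \supset G(k)$ and a homomorphism $\Phi: K_0(Y,nE) \to \Pi$ such that
\[
\Phi(\gamma) = \chi(\gamma)\, g
\]
whenever $\gamma \in K_0^W(Y)$ for a closed subset $W \subset Y$ with
$W \cap E = \emptyset$ and $a(W) = \{g\}$. If $G$ is semi-abelian, one can take $n=1$.
\end{prop}
\begin{proof}
Embed $L$ in a general linear group, and let $R_1$ be the commutative algebra of
matrices spanned by $L(k)$. It is reduced if $L$ is a torus. Set
$Q = \Spec(k \times R_1)$, and let $\lambda: L_Q \to \G_{m,Q}$ be the character
$l \mapsto (1,l)$.

Let $\sP$ be the Poincar{\'e} bundle on $B \times B^\vee$. The push-out of $G_Q$ along
$\lambda$ is an extension of $B_Q$ by $\G_{m,Q}$. By the Barsotti--Weil formula
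\cite[\S~18]{Oo}, it is the pull-back of the extension defined by $\sP$ along a
morphism $Q \to B^\vee$. The map from $G_Q$ to the push-out is a trivialization $s$ of
the pull-back of $\sP$ to $G \times Q$. It is compatible with the isomorphisms
$\sP_g \otimes \sP_h \simeq \sP_{g+h}$.

Let $\Pi$ be the group of isomorphism classes of line bundles on $B^\vee$ with a
trivialization of their pull-back to $Q$. Then $g \mapsto (\sP_g, s_g)$ is a
homomorphism $G(k) \to \Pi$. If $g$ is in its kernel, then $g \in L(k)$ by biduality,
and $s_g = (1,g)$ is a scalar. So the homomorphism is injective.

Let $\sL_1$ be the pull-back of $\sP$ to $Y \times B^\vee$, and let $\sL_0$ be the trivial
line bundle. On $(Y \setminus E) \times Q$, they are trivialized by $s$ and by $1$. For
large $m$, these sections extend to maps which fit into sequences
\begin{equation}\label{eqn:Det-0}
0 \to \sO(-mE)_Q \to (\sL_i)_Q \to \sC_i \to 0 \qquad (i = 0,1)
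\end{equation}
on $Y \times Q$. The first map is injective on the fibers over $Q$. So the sequences
are exact and the $\sC_i$ are flat over $Q$. Choose $n$ such that both are sheaves on
$nE \times Q$. We have exact functors between categories of perfect complexes
\begin{align*}
F_i &: {\rm Perf}(Y) \to {\rm Perf}(B^\vee), & \sE &\mapsto R{\rm pr}_{2*}(\sE \otimes \sL_i), \\
F'_i &: {\rm Perf}(nE) \to {\rm Perf}(Q), & \sE &\mapsto R{\rm pr}_{2*}(\sE \otimes^{\bf L} \sC_i).
\end{align*}
Base change, the projection formula and the additivity theorem for
\eqref{eqn:Det-0} give a homotopy between the two composites
\[
K(Y) \xrightarrow{F_1 - F_0} K(B^\vee) \to K(Q), \qquad
K(Y) \to K(nE) \xrightarrow{F'_1 - F'_0} K(Q).
\]
We get a map from $K(Y,nE)$ to the homotopy fiber of $K(B^\vee) \to K(Q)$. Following
it by the determinant defines $\Phi$.

If $G$ is semi-abelian, then $Q$ is reduced and every sheaf is flat over it. Using
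additivity once more, we can then replace $\sC_i$ by its associated graded sheaf for
the powers of the ideal of $E$. This allows $n = 1$.

Let $\sE$ be supported on $W$. Its tensor product with any sheaf supported on $E$
vanishes. So the homotopy, restricted to such complexes, is induced by the
isomorphism $s: F_0(\sE)_Q \to F_1(\sE)_Q$. Hence
\[
\Phi([\sE]) = (\det F_1(\sE) \otimes \det F_0(\sE)^{-1},\ \det s).
\]
The right side is defined and additive for all bounded complexes of coherent
sheaves supported on $W$. By d{\'e}vissage, it suffices to evaluate it on a coherent
sheaf $\sE$ on $W_\red$. Over $W_\red$, the pair $(\sL_1,s)$ is the pull-back of
$(\sP_g,s_g)$. The value is therefore $(\sP_g,s_g)^{\otimes \chi(\sE)}$.
\end{proof}

\section{A torsion theorem for quasi-projective pairs}\label{sect:Tor}
In this section, $k$ is uncountable. We let $k_0 \subset k$ denote a countable
algebraically closed subfield over which the objects under discussion are defined,
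and we enlarge it when needed. A point of a variety defined over $k_0$ is
{\sl $k_0$-generic} if it lies on no proper closed subset defined over $k_0$. Such
points exist, and $\Aut(k/k_0)$ permutes them transitively.

\subsection{Adding the boundary components}
Let $(X,D)$ be a modulus pair and set $U = X \setminus D$. Choose a normal projective
compactification $\ov X$ such that $Z = \ov X \setminus X$ is the support of an effective
Cartier divisor. Let $Z_1, \dots, Z_r$ be the connected components of $Z$. Consider
the free abelian group $\sZ_0(U) \oplus \bigoplus_i \Z e_i$. For $x \in U$, let $[x]$ be
the corresponding generator. For $x \in Z_i$, set $[x] = e_i$.

A {\sl test curve} is a morphism $\nu: C \to \ov X$ from a smooth projective connected
curve whose image meets $U$. Let $D_C$ be the pull-back of $D$ to $\nu^{-1}(X)$, viewed
as a divisor on $C$. We define $A$ as the quotient of the above free group by the
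elements
\begin{equation}\label{eqn:Rel}
\sum_{c \in C \setminus D_C} \ord_c(g)\,[\nu(c)], \qquad
g \in k(C)^\times, \quad g \equiv 1 \bmod D_C,
\end{equation}
for all test curves. Then
\[
A/\langle e_1, \dots, e_r\rangle = \CH_0(X,D).
\]
Giving every generator degree one defines a map $A \to \Z$, with kernel $A^0$. A test
curve gives a homomorphism $\nu_*: J(C,D_C)(k) \to A^0$. By (G3), $A$ is generated by the
points of any dense open subset of $U$.

Let $G$ be an algebraic group. We call a homomorphism $\alpha: A^0 \to G(k)$
{\sl regular} if there are an open subset $V \supset U \cup Z$ of $\ov X$ and a morphism
$a: V \to G$ such that $\alpha([x]-[y]) = a(x) - a(y)$ for all $x,y \in U \cup Z$. In
particular, $a$ is then constant on each $Z_i$. Our goal is the following.

\begin{thm}\label{thm:Tor}
There is a regular homomorphism $\alpha: A^0 \to G(k)$ which is injective on the
torsion subgroup.
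\end{thm}

\subsection{Finite-dimensional quotients}
We call a quotient $\phi: A^0 \to M$ {\sl finite-dimensional} if, for some $k_0$, its
kernel is stable under $\Aut(k/k_0)$ and there is an equivariant surjective
homomorphism $\psi: G(k) \to M$, with $G$ an algebraic group defined over $k_0$. The next
lemma uses a countability argument of the kind introduced by Mumford and Roitman.

\begin{lem}\label{lem:Alg}
If $\phi: A^0 \to M$ is a finite-dimensional quotient, there is a regular homomorphism
$\alpha$ with $\Ker(\alpha) \subset \Ker(\phi)$.
\end{lem}
\begin{proof}
Set $\Lambda = \Ker(\psi)$. Dividing $G$ by the largest connected closed subgroup
contained in $\Lambda$, we may assume that this subgroup is zero. We claim that then
$\Lambda \subset G(k_0)$. Let $y \in \Lambda$, and let $W \subset G$ be the smallest closed
subset defined over $k_0$ which contains $y$. All $k_0$-generic points of $W$ lie in
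$\Lambda$. The subgroup $G_1$ generated by $W - W$ is closed and connected, and it is the
image of some $W^{2m}$ under the alternating sum. So its $k_0$-generic points lie in
$\Lambda$. Every point of $G_1$ is a difference of two of these. Hence $G_1 = 0$ and $W$
is a point, as claimed. In particular, $\Lambda$ is countable.

Fix $u_0 \in U(k_0)$, a $k_0$-generic point $u \in U$, and $y \in G(k)$ with
$\psi(y) = \phi([u]-[u_0])$. Then $\sigma \mapsto \sigma y - y$ is a homomorphism
$\Aut(k/k_0(u)) \to \Lambda$. The orbit of $y$ is countable, so $y$ is algebraic over
$k_0(u)$ and the homomorphism has finite image. After dividing $G$ by this image, $y$ is
rational over a purely inseparable extension of $k_0(u)$. If $p > 0$, we replace $G$ by
the target of a power of its relative Frobenius, which is bijective on $k$-points. We
may thus assume that $y \in G(k_0(u))$, with $\Lambda$ still countable. So $y = a(u)$ for a
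morphism $a: U_1 \to G$ defined over $k_0$, where $U_1 \subset U$ is open and dense. By
equivariance,
\begin{equation}\label{eqn:Alg-0}
\psi(a(x)) = \phi([x] - [u_0])
\end{equation}
for every $k_0$-generic point $x$.

Let $\nu: C \to \ov X$ be a test curve such that $a$ is defined and satisfies
\eqref{eqn:Alg-0} at $\nu(c)$ for all but countably many $c$. Choose a modulus
$\fm \ge D_C$ for $a \circ \nu$, and let $h: J(C,\fm) \to G$ be the induced map. By (G3), we have
$\psi \circ h = \phi \circ \nu_*$. Thus $h$ maps the connected kernel of $J(C,\fm) \to J(C,D_C)$
into the countable group $\Lambda$, and so kills it. We conclude:
\begin{enumerate}
\item[($*$)] $a \circ \nu$ extends to a morphism $a_C: C \setminus D_C \to G$ with modulus
$D_C$, and $\psi(a_C(c)) = \phi([\nu(c)] - [u_0])$ for all $c \notin D_C$.
\end{enumerate}

This applies to every test curve through a $k_0$-generic point. Hence
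\eqref{eqn:Alg-0} holds on all of $U_1$. So ($*$) holds for all test curves which meet $U_1$.

Let $\ov G$ be a compactification of $G$, and let $Y \subset \ov X \times \ov G$ be the closure of
the graph of $a$. Any point $(x,y) \in Y$ lies on an irreducible curve which meets the
graph. If $x \in U \cup Z$, then ($*$) shows that $y \in G$ and $\psi(y) = \phi([x]-[u_0])$. The
fiber of $Y \to \ov X$ over such a point $x$ is thus countable, and hence finite. By
Zariski's main theorem, $a$ extends to a morphism into $G$ on a neighborhood of
$U \cup Z$, and \eqref{eqn:Alg-0} holds on $U \cup Z$.

Each $a(Z_i)$ is closed, connected and countable, so it is a point. Moreover, ($*$)
now holds for all test curves. So $a$ kills the elements \eqref{eqn:Rel} and defines a
regular homomorphism $\alpha$ with $\phi = \psi \circ \alpha$.
\end{proof}

\begin{lem}\label{lem:Curves}
Let $E$ be an effective Cartier divisor on a projective variety $Y$, and let $m \ge 1$.
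There are finitely many smooth projective curves $\nu_j: C_j \to Y$, not mapping into $E$,
such that the map
\[
\prod_j J(C_j, \nu_j^*E)(k) \to \CH_0(Y,E)^0/m
\]
is surjective.
\end{lem}
\begin{proof}
Any two points of $Y$ lie on an irreducible curve. So it is equivalent to show that
$\CH_0(Y,E)/m$ is generated by points of a closed subset of dimension at most one.
If $p = 0$, generalized Jacobians are divisible, and so is $\CH_0(Y,E)^0$. We assume
that $p > 0$ and use induction on $\dim Y$. There is nothing to prove if $\dim Y \le 1$.

\smallskip
{\sl The case of surfaces.} After resolving singularities, we may assume that $Y$ is
smooth. It suffices to show that $\CH_0(Y,E)^0/m$ is a finite-dimensional quotient.
Indeed, Lemma~\ref{lem:Alg} then applies, and the image of a regular homomorphism is
generated by finitely many generalized Jacobians, for reasons of dimension.

By Bertini's theorem, any two points of $Y \setminus E$ lie on a smooth connected curve
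transverse to $E_\red$. So $\CH_0(Y,E_\red)^0$ is divisible by (G1). It follows that
\[
N = \Ker(\CH_0(Y,E) \to \CH_0(Y,E_\red))
\]
surjects onto $\CH_0(Y,E)^0/m$.

We use the Zariski topology. Let $\sF_E \subset \sK^M_{2,Y}$ be the sheaf of sections whose
germs at the generic points of $E$ lie in $\sK^M_{2,(Y,E)}$, and define $\sF_{E_\red}$ in the same
way. The quotient $\sF_E/\sK^M_{2,(Y,E)}$ has zero stalks at all non-closed points, so it is a
sum of skyscraper sheaves. By Theorem~\ref{thm:Known}(2), we get
$\CH_0(Y,E) \simeq H^2(Y,\sF_E)$, and likewise for $E_\red$. Hence $N$ is a quotient of
$H^1(Y, \sF_{E_\red}/\sF_E)$.

Choose $y_1, y_2 \in k(Y)^\times$ such that at each generic point $\xi$ of $E$, the function $y_1$
is a uniformizer and $y_2$ is a unit whose residue is not a $p$-th power. Let $(R,\fm)$
be the local ring at $\xi$. In $K_2(k(Y))$, consider the subgroups
\[
U^i = \{1 + \fm^i, k(Y)^\times\}, \qquad
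V^i = \{1 + \fm^i, R^\times\} = \Ker(K_2(R) \to K_2(R/\fm^i)).
\]
For $b \in R$, the element $\{1 - by_1, y_1\}$ is, up to sign, the Dennis--Stein symbol
$\langle b, y_1 \rangle \in K_2(R)$. This symbol dies in any quotient of $R$ in which $b$ or $y_1$
vanishes. Hence $U^1 = V^1$ and $U^{i+1} \subset V^i$. By a lemma of Kato \cite[\S~1.3]{Ka},
there is for $i \ge 1$ a surjective homomorphism
\begin{gather*}
\Omega^1_{k(\xi)} \oplus k(\xi) \to U^i/U^{i+1}, \\
(\bar b \, d\log \bar c,\, 0) \mapsto \{1 + by_1^i, c\}, \qquad
(0,\, \bar b) \mapsto \{1 + by_1^i, y_1\}.
\end{gather*}
The form $d\log \bar y_2$ is a basis of $\Omega^1_{k(\xi)}$. So every $V^1/V^i$ is generated by
$\{1+\fm, y_1\}$ and $\{1 + \fm, y_2\}$.

Let $F$ be a reduced divisor containing the supports of $E$, ${\rm div}(y_1)$ and
${\rm div}(y_2)$. Let $\sI = \sO(-F)/\sO(-F-E)$. This is a nilpotent ideal on the projective
curve $F+E$. If $g$ is a local unit with $g \equiv 1 \bmod F$, then $\{g,y_j\}$ has trivial
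tame symbols, so it is a local section of $\sK^M_{2,Y}$. By the previous paragraph,
$(g_1,g_2) \mapsto \{g_1,y_1\} + \{g_2,y_2\}$ defines a map
\[
(1 + \sI)^{\oplus 2} \to \sF_{E_\red}/\sF_E
\]
which is surjective at all non-closed points. Both sheaves are supported on a curve,
so the map is surjective on $H^1$.

Cover $F$ by two affine open subsets, with intersection $W$. Choose
$b_1, \dots, b_s \in \sI(W)$ which include, for each $j \ge 1$, sections of $\sI^j$ whose
\v{C}ech classes span the finite-dimensional vector space $H^1(\sI^j/\sI^{j+1})$. Suppose that
$\sI^l = 0$, and let ${\mathbb W}$ be the algebraic group of units of $k[T]/(T^l)$ with constant
term $1$. The homomorphism
\[
{\mathbb W}^s(k) \to H^1(1 + \sI), \qquad (f_1, \dots, f_s) \mapsto \prod_i f_i(b_i)
\]
is surjective, as one sees from the filtration by the $1 + \sI^j$. We have now built a
surjection ${\mathbb W}^{2s}(k) \to \CH_0(Y,E)^0/m$. It is equivariant once all our choices are
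defined over $k_0$. This settles the case of surfaces.

\smallskip
{\sl The case $\dim Y \ge 3$.} After a blow-up, there is a surjection $Y \to \P^1$, which we
take to be defined over $k_0$. Let $t \in k \setminus k_0$. Apply the induction hypothesis to the
components of the fiber $Y_t$. We find a closed subset $W \subset Y_t$ of dimension at most
one such that the points of $Y_t \setminus E$ lie in the span of those of $W \setminus E$ in
$\CH_0(Y,E)/m$.

The set $W$ is defined over the algebraic closure of a field $k_0(t,s_1, \dots, s_l)$, with
$t, s_1, \dots, s_l$ algebraically independent. Replace $k_0$ by the algebraic closure of
$k_0(s_1, \dots, s_l)$. Then $W$ lies in a closed subset $Y_1 \subset Y$ of dimension at most two
which is defined over $k_0$. By conjugation, the points of $Y_{t'} \setminus E$ lie in the span of
those of $Y_1 \setminus E$ for every $t' \in k \setminus k_0$. The points of these fibers generate
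$\CH_0(Y,E)$, by (G3) applied to curves which dominate $\P^1$. It remains to apply the cases
of dimension at most two to the components of $Y_1$.
\end{proof}

\subsection{An alteration}\label{sect:Alt}
By \cite[Theorem~7.3]{dJ}, there are a smooth projective variety $\ov X'$, a generically
finite surjection $\pi: \ov X' \to \ov X$, and a finite group $\Gamma$ of automorphisms of $\ov X'$ over
$\ov X$, with the following properties. The extension $k(\ov X')^\Gamma/k(\ov X)$ is purely
inseparable, and $\pi^{-1}(\ov X \setminus U)$ is a simple normal crossing divisor.

Let $X'$, $U'$ and $Z'$ be the inverse images of $X$, $U$ and $Z$. Let $D' = \pi^*D$, and let
$\ov D'$ be its closure in $\ov X'$, with the same multiplicities. Let $A'$ be the group attached
to $(X',D')$ and $\ov X'$. There are surjections
\begin{equation}\label{eqn:Alt}
\CH_0(\ov X', \ov D') \xrightarrow{\ x \mapsto [x]\ } A' \xrightarrow{\ \pi_*\ } A.
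\end{equation}
To see that the first map is well defined, consider a curve not contained in $\ov D'$. Either
it is a test curve, with $D'_C \le \nu^*\ov D'$, or it lies in one connected component of $Z'$. In
the second case, we use that principal divisors have degree zero.

\subsection{Proof of Theorem~\ref{thm:Tor}}
Let $T' \subset A'^0$ be the common kernel of all homomorphisms $A'^0 \to S(k)$ which are induced
by a morphism from $U'$ to a semi-abelian variety $S$. It is stable under $\Gamma$ and under
$\Aut(k/k_0)$. Set $T = \pi_*T'$. Let $q$ be as in Lemma~\ref{lem:Bounded} for $(\ov X',\ov D')$, and
let $m = q\,|\Gamma|$.

\smallskip
{\sl Step 1. The torsion of $T'$ is killed by $q$.}
Let $t$ be a cycle on $U'$ whose class lies in $T'$, with $lt = 0$ in $A'$ for some $l \ge 1$. This
relation involves finitely many test curves. If a point $c$ on one of them maps to
$Z' \cap \ov D'$, blow up its image. Replace $Z'$ by its inverse image and $\ov D'$ by its strict
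transform. This lowers $\ord_c(\nu^*\ov D')$. It preserves the normal crossings and does not
change $A'$, $T'$ or $q$. For this step, we may therefore assume that these curves avoid
$Z' \cap \ov D'$. Then
\[
lt = w \quad \text{in } \CH_0(\ov X', \ov D'),
\]
where $w$ is a cycle on $Z' \setminus \ov D'$ of degree zero on each connected component $Z'_j$ of $Z'$.

Because of the normal crossings, each $Z'_j \setminus \ov D'$ is connected. So any cycle of degree
zero on it is a sum of cycles of degree zero on irreducible curves in $Z'$. Let
$a: \ov X' \setminus \ov D' \to S$ be as in Lemma~\ref{lem:Bounded}. Choose a finite product $J$ of groups
$J(C,\nu^*\ov D')$, for curves $C \to Z'$, such that $w$ comes from $J(k)$ and the image
$S_1 \subset S$ of $J$ has the largest possible dimension. The induced map
$\bar a: \ov X' \setminus \ov D' \to S/S_1$ is then constant on each $Z'_j \setminus \ov D'$.

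We claim that $\bar a$ is defined at every point $x \in Z'$. Its composite with the projection to
the abelian part of $S/S_1$ is defined everywhere, since $\ov X'$ is smooth. After we
trivialize this projection locally, the toric coordinates of $\bar a$ near $x$ have the form
$u\prod t_i^{n_i}$. Here $u$ is a unit and the $t_i$ define the components of $\ov D'$ through $x$. On a
component of $Z'$ through $x$, these coordinates are constant, while the $t_i$ restrict to
part of a regular system of parameters. So all $n_i$ vanish, which proves the claim.

It follows that $\bar a$ is constant on each $Z'_j$, and by (G2) it induces a homomorphism on
$A'^0$. Since $t \in T'$, we get $a(t) \in S_1$.

By (G4), there is $j_1 \in J(k)$ such that $t - j_1$ is torsion in $\CH_0(\ov X',\ov D')$. By (G4) again,
there is a torsion point $j_2 \in J(k)$ with $a(j_2) = a(t-j_1)$. Lemma~\ref{lem:Bounded} gives
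$q(t - j_1 - j_2) = 0$. Since $J(k)$ dies in $A'$, we conclude that $qt = 0$ in $A'$.

\smallskip
{\sl Step 2. The torsion of $T$ is killed by $m$.}
Let $N = \sum_{\sigma \in \Gamma} \sigma$. We show that $N: A' \to A'_\Q$ factors through $\pi_*$.

We first check that $N[x'] \in A'_\Q$ depends only on the generator $[\pi(x')]$. The map
$\ov X'/\Gamma \to \ov X$ has connected fibers, because $\ov X$ is normal. So $\Gamma$ permutes the connected
components of $\pi^{-1}(Z_i)$ transitively. This settles the case $x' \in Z'$.

Let $x' \in U'$ and $x = \pi(x')$, and set $e = [k(\ov X')^\Gamma : k(\ov X)]$. The fiber $\pi^{-1}(x)$ is
complete and lies in $U'$, so its Chow group maps to $A'$. It thus suffices to show that
\begin{equation}\label{eqn:Gysin}
e\,N[x'] = \pi^![x] \quad \text{in } \CH_0(\pi^{-1}(x)),
\end{equation}
where $\pi^!$ is the refined Gysin map of $U' \to U$. This is clear over the dense open set
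$U_1 \subset U$ over which $\pi$ is finite and flat and $\Gamma$ acts freely. In general, choose a smooth
connected curve $c: C \to U'$ which meets $\pi^{-1}(U_1)$, and a point $o \in C$ with $c(o) = x'$. The
class $\pi^![C] \in \CH_1(C \times_U U')$ is $e$ times the sum of the graphs of the maps $\sigma \circ c$, up to
cycles in fibers over $C$. The Gysin map for $o \in C$ kills the latter and commutes with
$\pi^!$ \cite[Theorem~6.4, \S~6.6]{Fu}. This gives \eqref{eqn:Gysin}.

We obtain a map $\sZ_0(U) \oplus \bigoplus \Z e_i \to A'_\Q$. Every test curve of $\ov X$ has a finite cover which
lifts to $\ov X'$. So each element \eqref{eqn:Rel} has a non-zero multiple which is the
push-forward of a defining relation of $A'$. Hence the map factors through $A$, as desired.

Now let $t \in T'$ be such that $\pi_*t$ is torsion. Then $Nt$ is a torsion element of $T'$, so
$qNt = 0$ by Step 1. Applying $\pi_*$ gives $m\,\pi_*t = 0$.

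\smallskip
{\sl Step 3. Conclusion.}
By Step 2, the group $mT$ is torsion-free. By Lemma~\ref{lem:Alg}, it therefore suffices to show
that $A^0/mT$ is finite-dimensional.

Every morphism from $U'$ to a semi-abelian variety factors through Serre's semi-abelian
Albanese variety of $U'$ \cite{Se2}. This variety is generated by finitely many curves in $U'$.
So the cycles of degree zero on these curves generate $A'^0/T'$. Together with
Lemma~\ref{lem:Curves} and \eqref{eqn:Alt}, this gives a finite product $J$ of generalized
Jacobians such that $J(k)$ surjects onto both $A'^0/T'$ and $A'^0/m$. Writing $I$ for the image of
$J(k)$ in $A'^0$, we get
\[
A'^0 = I + mA'^0 = I + m(I + T') = I + mT'.
\]
Hence $J(k) \to A^0/mT$ is surjective. It is equivariant once the curves are defined over $k_0$.
$\hfill\square$

\section{Injectivity and its failure}\label{sect:Proofs}
In the next two statements, we keep the assumptions and notation of \S~\ref{sect:Tor}. Let
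$E \le D$ be the sum of the components of $D$ which are proper over $k$, with their
multiplicities. It is a Cartier divisor on $\ov X$ and is disjoint from $Z$.

\begin{lem}\label{lem:Extend}
Let $\alpha: A^0 \to G(k)$ be a regular homomorphism, given by $a: V \to G$. Then $a$ extends to
$\ov X \setminus E$, and $(\ov X,E,a)$ satisfies the hypothesis of Proposition~\ref{prop:Det}. If $E$ is
reduced and $\alpha$ is surjective, then $G$ is semi-abelian.
\end{lem}
\begin{proof}
The locus where $a$ is not defined is closed in $\ov X$ and contained in $D$, along which $\ov X$ is
smooth. By Weil's extension theorem \cite[\S~4.4, Theorem~1]{BLR}, it has pure codimension
one. So it lies in $E$. The map to the abelian part of $G$ is defined on $V$ and on the smooth
variety $X$, hence on $\ov X$.

Suppose that $E$ is reduced. A general complete intersection curve $C \subset \ov X$ is smooth,
and $D_C$ is reduced at the points of $C \cap E$. The map $a|_C$ has modulus $D_C$ and is defined
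away from $E$, so its smallest modulus is reduced. By (G1), the difference $a(x) - a(y)$ lies in
the largest semi-abelian subgroup of $G$ for all $x,y \in C \cap U$. Such pairs $(x,y)$ are dense
in $U \times U$. So this subgroup contains the image of $\alpha$.
\end{proof}

\begin{prop}\label{prop:Key}
Let $\alpha$ be a regular homomorphism, and let $n$ be the integer given by
Proposition~\ref{prop:Det} for $(\ov X,E,a)$. If $z \in \sZ_0(U)$ dies in $K_0(X,nD)$, then its class in
$\CH_0(X,D)$ is the image of a torsion element of $\Ker(\alpha)$.
\end{prop}
\begin{proof}
By (G3), we can move $z$ in its class in $\CH_0(X,nD)$ so that the alteration $\pi$ of
\S~\ref{sect:Alt} is finite and flat over its support. Let $\ov D_n$ be the scheme-theoretic closure of
$nD$ in $\ov X$. The localization sequence
\[
\bigoplus_i K_0^{Z_i}(\ov X, \ov D_n) \to K_0(\ov X,\ov D_n) \to K_0(X,nD)
\]
shows that $[z] = \sum_i \gamma_i$ in $K_0(\ov X,\ov D_n)$, with $\gamma_i$ supported on $Z_i$. Set
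\[
\tilde z = z - \sum_i \chi(\gamma_i)\,e_i.
\]
This element lies in $A^0$, because $\deg(z) = \chi([z])$.

The image of $\gamma_i$ in $K_0(\ov X,nE)$ comes from $K_0^{Z_i}(\ov X)$. Applying the homomorphism $\Phi$ of
Proposition~\ref{prop:Det}, we get $a(z) = \sum_i \chi(\gamma_i)\,a(Z_i)$. This says that $\alpha(\tilde z) = 0$.

It remains to show that $\tilde z$ is torsion. The map $\pi_*$ is surjective on rational Chow groups,
and the Chern character of $\ov X'$ is a rational isomorphism. So there is $\kappa \in K_0(\ov X')_\Q$ such
that $\pi_*\ch(\kappa)$ is the Todd class ${\rm Td}(\ov X)$ of \cite[\S~18.3]{Fu}. The rank of $\kappa$ is
$1/\deg(\pi)$. The morphism $\pi$ maps the scheme $\ov D'$ into $\ov D_n$. Using
Proposition~\ref{prop:RR} and \eqref{eqn:Alt}, we can thus define
\[
\tau: K_0(\ov X,\ov D_n) \to A_\Q, \qquad \tau(\gamma) = \pi_*\,\ch_d(\kappa \cdot \pi^*\gamma).
\]
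Since $\kappa$ acts on classes of points through its rank, we have $\tau([z]) = z$. The Riemann--Roch
theorem for singular varieties \cite[Corollary~18.3.1]{Fu} gives
\[
\deg \tau(\gamma) = \int_{\ov X} \ch(\gamma) \cap {\rm Td}(\ov X) = \chi(\gamma).
\]

Let $W_i = \ov X' \setminus \pi^{-1}(Z_i)$. The argument following \eqref{eqn:Alt} also shows that
$\CH_0(\ov X',\ov D') \to A/\Z e_i$ factors through $\CH_0(W_i, \ov D' \cap W_i)$. Since $\kappa \cdot \pi^*\gamma_i$ restricts
to zero on $W_i$, we get $\tau(\gamma_i) \in \Q e_i$. Comparing degrees gives $\tau(\gamma_i) = \chi(\gamma_i)e_i$. Hence
$\tilde z = \tau([z] - \sum_i \gamma_i) = 0$ in $A_\Q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Main} and~\ref{thm:Pro}}
Let $k'$ be an algebraically closed extension of $k$. The map $\CH_0(X,D) \to \CH_0(X_{k'},D_{k'})$ is
injective. Indeed, the curves, functions and congruences which make up a rational
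equivalence over $k'$ spread out over a $k$-variety, and can be specialized at a general
$k$-point. Base change commutes with the cycle class maps and preserves (1)--(3). We may
therefore assume that $k$ is uncountable.

Let $\alpha: A^0 \to G(k)$ be as in Theorem~\ref{thm:Tor}. Its image is the connected closed subgroup
generated by $a(U) - a(U)$. After translating $a$ and shrinking $G$, we may assume that $\alpha$ is
surjective. Since $\Ker(\alpha)$ is torsion-free, Proposition~\ref{prop:Key} gives the first assertion
of Theorem~\ref{thm:Pro}. The other assertions follow by applying it to all multiples of $D$.

We turn to Theorem~\ref{thm:Main}. The sequence \eqref{eqn:Main} is exact in the middle and on the
right, by localization and the vanishing of $K_{-1}(k)$. Let $z$ lie in the kernel of $cyc_{(X,D)}$.

In case (3), $G$ is semi-abelian by Lemma~\ref{lem:Extend}. So Proposition~\ref{prop:Key} applies with
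$n = 1$, and $z = 0$.

In general, let $G_u$ be the largest connected unipotent subgroup of $G$. Then $G/G_u$ is
semi-abelian, so Proposition~\ref{prop:Key} applies to $A^0 \to (G/G_u)(k)$ with $n = 1$. It shows that
$z$ is the image of a torsion element $\tilde z$ with $\alpha(\tilde z) \in G_u(k)$. The elements $\tilde z$ and $\alpha(\tilde z)$
have the same order. If $p = 0$, then $G_u(k)$ is torsion-free, and $z = 0$. If $p > 0$, then $G_u(k)$ is
$p$-primary, and so is $z$. By Proposition~\ref{prop:RR}, $z$ is also killed by $((d-1)!)^2$. This
integer is prime to $p$ when $p \ge d$, so $z = 0$ in case (2).
$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:Fail}}
Let $t$ be a linear form on $\P^{d-1}_k$ which defines $H$. Let $w$ be the canonical section of
$\sO(X_\infty)$. Let $v$ be the section of $\sO(X_\infty) \otimes \sO(p)$ such that $v/w$ is the tautological section on
the total space of $\sO(p)$. Then $D$ is defined by $t^pw^2$. For $\lambda \in k$, let
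\[
X_\lambda = \{v = \lambda t^p w\}.
\]
This is a section of $X \to \P^{d-1}_k$ disjoint from $X_\infty$. Fix a point $o \in \P^{d-1}_k$ with $t(o) \ne 0$. Let
$x_\lambda$ be the point of $X_\lambda$ over $o$, and set $z_\lambda = [x_\lambda] - [x_0]$. We construct a homomorphism
$\CH_0(X,D) \to k$ which sends $z_\lambda$ to $\lambda$, and then show that $z_\lambda$ dies in $K_0(X,D)$.

The function $f = v/(t^pw)$ is regular on $X \setminus D$, and $f(x_\lambda) = \lambda$. In local trivializations of
$\sO(1)$ and $\sO(X_\infty)$, we have $d(t^p) = 0$, and so
\[
df = \frac{w\,dv - v\,dw}{t^pw^2}.
\]
Thus the poles of both $f$ and $df$ are bounded by $D$. Let $\nu: C \to X$ be a smooth projective curve
not mapping into $D$, and let $g = 1 + h$ with $h \equiv 0 \bmod \nu^*D$. The form
\[
f\,\frac{dg}{g} = \frac{d(fh) - h\,df}{g}
\]
on $C$ is regular at the points of $\nu^*D$. The residue theorem gives
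$\sum_c \ord_c(g)\, f(\nu(c)) = 0$. Hence $[x] \mapsto f(x)$ defines the required homomorphism.

Two perfect complexes on $X$, with an isomorphism between their restrictions to $D$, define
a class in $K_0(X,D)$. This class is additive in compatible exact sequences and under
composition of isomorphisms. It is compatible with the action of $K_0(X)$, and it vanishes if
the isomorphism extends to $X$.

Let $F$ and $F'$ be effective divisors which have no component in common with $D$, and suppose
that $F \cap D = F' \cap D$ as schemes. Write $[F,F']$ for the class of $(\sO_F,\sO_{F'},{\rm id})$. If $F$ and $F'$ are
defined by sections of one line bundle which agree on $D$, their Koszul resolutions show that
$[F,F'] = 0$.

Set $\delta_\lambda = [X_\lambda,X_0]$ and $\eta = [\sO(-1)]$. For $\lambda,\mu \in k$, there is an exact sequence
\[
0 \to \sO_{X_\mu}(-p) \xrightarrow{\ v/w - \lambda t^p\ } \sO_{X_\lambda + X_\mu} \to \sO_{X_\lambda} \to 0.
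\]
Its restriction to $D$ does not depend on $(\lambda,\mu)$. Comparing with the case $\lambda = \mu = 0$, we get
\begin{equation}\label{eqn:Fail-0}
[X_\lambda + X_\mu,\, 2X_0] = \delta_\lambda + \eta^p\,\delta_\mu.
\end{equation}
The left side is symmetric in $\lambda$ and $\mu$, and $\delta_0 = 0$. Taking $\mu = 0$ gives
\begin{equation}\label{eqn:Fail-1}
(1 - \eta^p)\,\delta_\lambda = 0.
\end{equation}

The equations of $X_\lambda + X_\mu$ and $X_{\lambda + \mu} + X_0$ differ by $\lambda\mu\, t^{2p}w^2$, which vanishes on $D$. So
$[X_\lambda + X_\mu,\, X_{\lambda+\mu} + X_0] = 0$. By \eqref{eqn:Fail-0} and \eqref{eqn:Fail-1}, this means that
$\delta_\lambda + \delta_\mu = \delta_{\lambda + \mu}$. In particular,
\begin{equation}\label{eqn:Fail-2}
p\,\delta_\lambda = 0.
\end{equation}

Since $(1-\eta)^p \equiv 1 - \eta^p$ modulo $p$, it follows from \eqref{eqn:Fail-1} and \eqref{eqn:Fail-2} that
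$(1 - \eta)^p\,\delta_\lambda = 0$. The class of the point $o$ in $K_0(\P^{d-1}_k)$ is $(1-\eta)^{d-1}$, and $d - 1 \ge p$.
Therefore
\[
cyc_{(X,D)}(z_\lambda) = [k(o)] \cdot \delta_\lambda = (1-\eta)^{d-1}\,\delta_\lambda = 0.
\]
This proves the theorem. Together with Theorem~\ref{thm:Main}, it gives Corollary~\ref{cor:Iff}.
$\hfill\square$

\end{document}
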